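\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{othertheorem}{Theorem}[section]
\newtheorem{lemma}[othertheorem]{Lemma}
\newtheorem{proposition}[othertheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[othertheorem]{Definition}
\newtheorem{remark}[othertheorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CF}{\widehat{\mathrm{CF}}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\CFK}{\widehat{\mathrm{CFK}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\im}{im}

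\begin{document}

\title[On the Baldwin--Vela-Vick Invariant]{On the Baldwin--Vela-Vick Invariant of Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a fibered knot which supports the contact manifold $(Y,\xi)$. Baldwin and Vela-Vick defined a number $b(K)$, the height in the knot filtration at which the contact class dies. Its minimum $b(Y,\xi)$ over all such knots is $1$ exactly when $\xi$ is overtwisted, and is infinite exactly when the contact class is nonzero. We show that $b(Y,\xi)$ takes infinitely many values in between. The proof combines a nonvanishing theorem and a vanishing theorem for the action of $H_1(Y)$ on the chains which bound the contact class.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{BVV}, Baldwin and Vela-Vick introduce a numerical refinement of the Ozsv\'ath--Szab\'o contact class $c(\xi)\in\HF(-Y)$. A fibered knot $K$ of genus $g$ supporting $(Y,\xi)$ gives a filtration $\cF_{-g}\subset\cF_{1-g}\subset\cdots$ of $\CF(-Y)$. The homology of $\cF_{-g}$ has one generator, which maps to $c(\xi)$, and $b(K)$ is the least $k$ for which this generator dies in $\cF_{k-g}$. We obtain an invariant of the contact manifold by setting
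\[
b(Y,\xi)=\min\{\,b(K) : K \text{ is a fibered knot supporting } (Y,\xi)\,\}.
\]
It is infinite exactly when $c(\xi)\neq0$. Baldwin, Ni and Sivek \cite{BNS}, completing a result of \cite{BVV}, prove that $b(K)>1$ if and only if the monodromy of $K$ is right-veering. By \cite{HKM1}, it follows that $b(Y,\xi)=1$ exactly when $\xi$ is overtwisted.

This leaves open whether $b(Y,\xi)$ distinguishes any two tight contact structures with vanishing contact class, and whether it is bounded among them. Our main result answers both questions.

\begin{theorem}\label{thm:main}
For each $g\geq1$, there is a closed contact $3$-manifold $(Y_g,\xi_g)$ with
\[
2g\;\leq\; b(Y_g,\xi_g)\;\leq\;2g+8.
\]
In particular, $b(Y,\xi)$ takes infinitely many finite values.
\end{theorem}

\begin{remark}
The closest earlier result is due to Truong \cite{Tr}, who finds cable knots in $S^3$ for which $b(K)$ is finite and arbitrarily large. These knots support overtwisted contact structures, so for them $b(S^3,\xi)=1$. The lower bound in Theorem~\ref{thm:main} holds for every supporting knot. As far as we know, no contact manifold with $2<b(Y,\xi)<\infty$ was previously known. We do not determine $b(Y_g,\xi_g)$ exactly, and we do not show that every positive integer occurs.
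\end{remark}

To control all supporting knots at once, we use the action of $H_1(Y)$. It acts on the mapping cone of the contact class, and a chain which bounds the contact class determines an element in the homology of this cone. Let $\ell(Y,\xi)$ be the least $k$ such that some such element is annihilated by all products of $k+1$ classes in $H_1(Y)$; see Definition~\ref{def:length}. If $c(\xi)=0$, then $\ell(Y,\xi)\leq b_1(Y)$. Otherwise $\ell(Y,\xi)=\infty$.

\begin{theorem}\label{thm:nonvanishing}
For each $g\geq1$, there is a closed contact $3$-manifold $(Y_g,\xi_g)$, supported by a fibered knot of genus at most $g+4$, with $c(\xi_g)=0$ and $\ell(Y_g,\xi_g)=b_1(Y_g)=2g$.
\end{theorem}

\begin{remark}
The construction is modeled on the binding sums studied by Wendl \cite{We} and by Latschev and Wendl \cite{LW}, who use them to produce contact manifolds of arbitrarily large algebraic torsion in symplectic field theory. The Heegaard Floer counterpart of algebraic torsion is the spectral order of \cite{KMVW}. We use no relation between those invariants and $b$. The contact-geometric input to our proof is Vela-Vick's theorem \cite{VV} that a binding has nonzero transverse invariant.
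\end{remark}

In the other direction, long products act trivially near the bottom of a knot filtration. This gives:

\begin{theorem}\label{thm:vanishing}
If $K$ is a fibered knot supporting $(Y,\xi)$, then $\ell(Y,\xi)\leq b(K)$.
\end{theorem}

When $c(\xi)=0$, the number $b(K)$ is at most twice the genus of $K$. Theorem~\ref{thm:main} is therefore immediate from Theorems~\ref{thm:nonvanishing} and~\ref{thm:vanishing}. Since Legendrian surgery cannot decrease $\ell$ (Lemma~\ref{lem:surgery}), we also have:

\begin{corollary}\label{cor:surgery}
If $(Y,\xi)$ is obtained from $(Y_g,\xi_g)$ by a sequence of Legendrian surgeries, then $b(Y,\xi)\geq2g$. If moreover $b_1(Y)<2g$, then $c(\xi)\neq0$.
\end{corollary}

Section~\ref{sec:background} collects the facts we need about Heegaard diagrams and the contact class, and defines $\ell$. We prove Theorem~\ref{thm:nonvanishing} in Section~\ref{sec:nonvanishing} and Theorem~\ref{thm:vanishing} in Section~\ref{sec:vanishing}.

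\section{Background}\label{sec:background}

We work over $\F=\Z/2$. Contact structures are positive and cooriented. General references are \cite{OS1,Li} for Heegaard Floer homology and \cite{OS2} for knot Floer homology.

\subsection{Domains}\label{sub:domains}

Let $p$ be an intersection point in a Heegaard diagram $(\Sigma,\ba,\bb)$. Two opposite quadrants at $p$ can be occupied by an embedded bigon starting at $p$. We call these \emph{outgoing}, and the other two \emph{incoming}. If $D$ is a domain from $\bu$ to $\bv$, then its total multiplicities in the two kinds of quadrant satisfy
\begin{equation}\label{eq:corner}
\mathrm{out}_p(D)-\mathrm{in}_p(D)=[p\in\bu]-[p\in\bv].
\end{equation}
Here a bracket is $1$ if the statement in it holds, and $0$ otherwise. The same equation holds for the domain of a triangle, with $\bu$ the union of the two inputs and $\bv$ the output. A domain is \emph{positive} if it has no negative multiplicity. Our first lemma is immediate from \eqref{eq:corner}.

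\begin{lemma}\label{lem:frozen}
Let $D$ be a positive domain from $\bu$ to $\bv$ which vanishes in the outgoing quadrants at $p\in\bu$. Then $p\in\bv$, the domain vanishes near $p$, and neither curve through $p$ occurs in $\partial D$. \qed
\end{lemma}

There is a similar statement for triangles, familiar from \cite{HKM2}. Let $p\in\alpha\cap\beta$. A third curve $\beta'$ is in \emph{standard position} at $p$ if, near $p$, it is a translate of $\beta$ cutting a small triangle $T$ off an outgoing quadrant. Denote the other corners of $T$ by $\theta\in\beta\cap\beta'$ and $p'\in\alpha\cap\beta'$. If $\beta'$ comes from $\beta$ by a small isotopy or a handleslide and meets $\beta$ twice, then $\theta$ is the intersection point of higher degree. The \emph{outer regions} are the quadrant opposite $T$ at $p$ and the region across $\beta'$ from $T$.

\begin{lemma}\label{lem:triangle}
Let $D$ be a positive domain which vanishes in the outer regions. If $D$ is a triangle having $p$ and $\theta$ among its inputs, then $p'$ is in its output and $D=T$ near $T$. If $D$ is triply periodic, then $D$ vanishes near $T$.
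\end{lemma}

\begin{proof}
Let $m$ be the multiplicity of $T$. Let $e_\alpha$ and $e_\beta$ be the multiplicities across its $\alpha$- and $\beta$-edges, and let $v$ and $v'$ be those opposite $T$ at $\theta$ and $p'$. For a triangle, \eqref{eq:corner} gives
\[
m-e_\alpha-e_\beta=1,\qquad m+v-e_\beta=1,\qquad m+v'-e_\alpha=[p'\in\bv].
\]
The first two equations force $e_\alpha=v=0$ and $m\geq1$. The third then forces $m=1$, $v'=0$ and $p'\in\bv$, and so $e_\beta=0$. For a periodic domain the right-hand sides are zero, and all five numbers vanish in the same way.
\end{proof}

\subsection{The Homology Action}\label{sub:action}

For a $1$-cycle $\gamma\subset\Sigma$, let $\gamma(D)$ be the intersection number of $\gamma$ with the $\ba$-part of $\partial D$. The operator $A_\gamma$ on $\CF$ counts the same disks as the differential, each with weight $\gamma(D)$; see \cite{OS1,Ni}. One may equally well use the $\bb$-part of $\partial D$. Up to a homotopy which is diagonal in the basis of generators, $A_\gamma$ depends only on the class of $\gamma$ in $H_1(Y)/\mathrm{torsion}$, and it does so linearly.

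Choose cycles $\gamma_1,\dots,\gamma_r$ giving a basis of this group, and put $R=\F[t_1^{\pm1},\dots,t_r^{\pm1}]$. The \emph{twisted complex} is the free $R$-module on the generators, where the differential counts a disk with weight $\prod t_i^{\gamma_i(D)}$. Thus $A_{\gamma_i}$ is the coefficient of $t_i-1$ in the Taylor expansion of the twisted differential.

This last description defines operators on $C\otimes_R\F$ for any finitely generated free $R$-complex $C$. Expanding $\partial^2=0$ to second order shows that they make $H_*(C\otimes_R\F)$ a module over the exterior algebra
\[
\Lambda^*=\Lambda^*\big((H_1(Y)/\mathrm{torsion})\otimes\F\big).
\]
Every $R$-linear chain map induces a map of $\Lambda^*$-modules. Since $R$ has finite global dimension, a quasi-isomorphism between such complexes is a homotopy equivalence.

\subsection{The Contact Class}\label{sub:contact}

From an open book for $(Y,\xi)$ with page $S$, and a basis of arcs for $S$, Honda, Kazez and Mati\'c \cite{HKM2} build a pointed diagram $(\Sigma,\ba,\bb,w)$ for $-Y$. The surface $\Sigma$ is the union of two pages. On the first page, $\alpha_i$ and $\beta_i$ are copies of the $i$th arc which cross once. These crossings form the \emph{contact generator}, and all of their outgoing quadrants lie in the region of $w$. Since we only use diagrams for $-Y$, we have interchanged the names $\ba$ and $\bb$ used in \cite{HKM2}.

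We will need to recognize such diagrams. A \emph{spine} for a generator $\bx$ is an embedded graph which contains $w$, meets $\ba\cup\bb$ exactly in the points of $\bx$, passes through each of them by way of its two outgoing quadrants, and becomes a tree when cut at these points. The contact generator has a spine whose regular neighborhood is the first page.

\begin{lemma}\label{lem:spine}
Suppose that a generator $\bx$ of a pointed diagram for $-Y$ has a spine, with regular neighborhood $S$. Then the diagram arises as above from an open book on $Y$ with page $S$, and $\bx$ is its contact generator.
\end{lemma}

\begin{proof}
Let $m$ be the genus of $\Sigma$, and let $S'$ be the closure of $\Sigma-S$. The surface $S$ is a disk with $m$ bands. Each band has one $\alpha$-arc and one $\beta$-arc as cocores, and these cross once. There are two ways in which they can cross, and the condition on outgoing quadrants selects the one used in \cite{HKM2}.

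Cutting $\Sigma$ along $\ba$ gives a sphere with $2m$ holes, in which $S$ becomes a disk meeting each boundary circle in one arc. The complement of this disk is a disk. Hence there is a diffeomorphism $S\to S'$ which is the identity on the boundary and takes $\alpha_i\cap S$ to $\alpha_i\cap S'$ for each $i$. The same is true for $\bb$. The monodromy is the difference of these two diffeomorphisms.
\end{proof}

We use the invariance of the contact class with twisted coefficients, in the following form. The equivalences in the statement are those induced by Heegaard moves.

\begin{othertheorem}[{\cite{OS4}, \cite[Section 4]{OS3}, \cite{HKM2}, \cite{GH}}]\label{thm:contact}
If $K$ is a fibered knot of genus $g$ supporting $(Y,\xi)$, then the twisted homology of $\cF_{-g}$ is free of rank one over $R$. Consider the twisted complex of $-Y$, together with the homology class given either by a generator of this module, or by the contact generator of any open book supporting $\xi$. This pair depends only on $(Y,\xi)$, up to $R$-linear chain homotopy equivalence and multiplication of the class by a unit.
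\end{othertheorem}

\subsection{The Invariant $\ell$}\label{sub:length}

A twisted cycle representing the contact class is a chain map from $R$ to the twisted complex. Let $C$ be its mapping cone, and set $M(\xi)=H_*(C\otimes_R\F)$. The projection $C\to R$ induces a map $\delta\colon M(\xi)\to\F$. By Theorem~\ref{thm:contact}, the $\Lambda^*$-module $M(\xi)$ and the map $\delta$ depend only on $(Y,\xi)$, up to isomorphism.

Concretely, suppose that the twisted contact class is represented by a generator $\bc$ at which no nontrivial positive domain with $n_w=0$ starts. Then, for any supporting knot of genus $g$,
\begin{equation}\label{eq:models}
H_*\big(\CF(-Y)/\F\bc\big)\;\cong\; M(\xi)\;\cong\; H_*\big(\CF(-Y)/\cF_{-g}\big).
\end{equation}
On both sides $\delta$ is the connecting homomorphism, and the action is induced by the operators $A_\gamma$. Note that $\delta\neq0$ if and only if $c(\xi)=0$.

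\begin{definition}\label{def:length}
If $c(\xi)=0$, let $\ell(Y,\xi)$ be the least $k\geq0$ for which there is a class $y\in M(\xi)$ with $\delta y=1$ and $\Lambda^{k+1}\cdot y=0$. If $c(\xi)\neq0$, let $\ell(Y,\xi)=\infty$.
\end{definition}

\begin{lemma}\label{lem:surgery}
If $(Y',\xi')$ is obtained from $(Y,\xi)$ by Legendrian surgery, then $\ell(Y',\xi')\geq\ell(Y,\xi)$.
\end{lemma}

\begin{proof}
Put the surgery curve on a page. As in \cite[Section 3]{HKM2}, there is a Heegaard triple giving a map $\CF(-Y')\to\CF(-Y)$, for which the only positive triangle starting at the contact generator $\bc'$ is the small one ending at $\bc$. This yields a map $M(\xi')\to M(\xi)$ commuting with $\delta$.

For a cycle $\gamma\subset\Sigma$, weight each triangle by the intersection of $\gamma$ with its boundary along the family of curves common to the two diagrams. The weighted count is a homotopy showing that the map commutes with $A_\gamma$. It takes $\bc'$ into $\F\bc$, so it descends to the quotients in \eqref{eq:models}. Every class in $H_1(Y)$ is represented on $\Sigma$. Therefore a class as in Definition~\ref{def:length} for $\xi'$ maps to one for $\xi$.
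\end{proof}

\section{Proof of Theorem~\ref{thm:nonvanishing}}\label{sec:nonvanishing}

The proof has four steps. In Section~\ref{sub:knot} we form the connected sum of two bindings, one with its orientation reversed, and locate the product of their transverse invariants. In Section~\ref{sub:diagram} we draw a diagram for a large surgery on this knot. In Section~\ref{sub:admissibility} we show that the product gives rise to a contact class on the surgered manifold. Section~\ref{sub:computing} computes $\ell$.

\subsection{A sum of two bindings}\label{sub:knot}

Let $K_0\subset Q=\#^{2g}S^1\times S^2$ be the binding of the open book with page of genus $g$, one boundary component, and identity monodromy. This is the connected sum of $g$ Borromean knots. Let $K_1\subset S^3$ be the right-handed trefoil. Write $g_0=g$ and $g_1=1$ for their genera.

We recall the construction of \cite{VV}. After one positive stabilization, a Legendrian approximation of $K_i$ lies on a page $S_i$ with genus $g_i$ and two boundary components. Let $(\Sigma_i,\ba_i,\bb_i,w_i)$ be the diagram of this open book, with contact generator $\bx_i$ and spine $\Gamma_i$. Following \cite{LOSS}, a second basepoint $z_i$, placed in an incoming quadrant, makes this a diagram for $K_i$ in the orientation-reversed manifold. The class of $\bx_i$ in $\HFK$ is the transverse invariant of $K_i$.

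\begin{othertheorem}[Vela-Vick, \cite{VV}]\label{thm:binding}
The transverse invariant of a connected binding is nonzero in $\HFK$. In particular, $[\bx_i]\neq0$.
\end{othertheorem}

Let $a_i$ be the symmetrized Alexander grading, with the sign convention $a_i(\bu)-a_i(\bv)=n_{z_i}-n_{w_i}$. This is opposite to the convention of \cite{LOSS,OSt}. A binding has self-linking number $2g_i-1$, so the grading formula of \cite{OSt} gives $a_i(\bx_i)=-g_i$.

Form the connected sum $(\Sigma,\ba,\bb)$ of the two diagrams \emph{at the points $z_0$ and $z_1$}, and let $\nu$ be the core circle of the neck. With the basepoints $w_0$ and $w_1$, this is a diagram for a null-homologous knot $J\subset-Q$, the connected sum of $K_1$ with the reverse of $K_0$. Its Alexander grading $a=a_1-a_0$ satisfies
\[
a(\bu)-a(\bv)=n_{w_0}-n_{w_1}.
\]
Put $\bx=\bx_0\times\bx_1$ and $s=a(\bx)=g-1$. A periodic domain has $n_{w_0}=n_{w_1}$, so Lemma~\ref{lem:frozen} shows that the diagram is weakly admissible for either basepoint.

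From now on we only consider generators in the $\mathrm{Spin}^c$ class of $\bx$. This is the torsion class, which carries all of the homology. Define two subcomplexes
\[
\mathcal{V}=\{a\leq s\}\subset\CF(\Sigma,\ba,\bb,w_1),\qquad
\mathcal{H}=\{a\geq s\}\subset\CF(\Sigma,\ba,\bb,w_0).
\]
Both project onto $\CFK(J,s)$. Let $\pi_v$ and $\pi_h$ be the induced maps on homology.

\begin{lemma}\label{lem:knot}
These maps have the following properties.
\begin{enumerate}
\item $\im\pi_v+\im\pi_h=\HFK(J,s)$.
\item If $\zeta\in H_*(\mathcal{V})$ and $\pi_v\zeta\notin\im\pi_h$, then the image of $\zeta$ in $\HF(-Q)$ is not annihilated by $\Lambda^{2g}$.
\item $[\bx]\notin\im\pi_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Section 9]{OS2}, the knot complex of $K_0$, with either orientation of the knot or of $Q$, has a model $E=E_{-g}\oplus\dots\oplus E_g$ with zero differential. Here $E_j$ has dimension $\binom{2g}{g+j}$ and lies in Alexander and Maslov grading $j$. In $-S^3$, the knot $K_1$ is a left-handed trefoil. Its complex has generators $q_{-1},q_0,q_1$, indexed by Alexander grading, with a vertical arrow $q_1\to q_0$ and a horizontal arrow $q_{-1}\to q_0$.

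By the K\"unneth theorem \cite[Theorem 7.1]{OS2}, the complex of $J$ is equivalent to the tensor product. The complexes $\mathcal{V}$ and $\mathcal{H}$ correspond to truncations of its vertical and horizontal complexes. Thus
\begin{align*}
\HFK(J,s)&=E_g\,q_{-1}\oplus E_{g-1}\,q_0\oplus E_{g-2}\,q_1,\\
\im\pi_v&=E_g\,q_{-1}\oplus E_{g-1}\,q_0,\\
\im\pi_h&=E_{g-1}\,q_0\oplus E_{g-2}\,q_1.
\end{align*}
This proves (1). A class $\zeta$ as in (2) has a nonzero component in $E_g\,q_{-1}$, which is the top Maslov degree of $\HF(-Q)=E\,q_{-1}$. Now $\HF(-Q)$ is a free $\Lambda^*$-module on its class of top degree \cite{OS1}, and (2) follows.

For (3), we return to the diagram. By Lemma~\ref{lem:frozen}, a positive domain with $n_{w_0}=0$ starting at $\bx_0\times\bu$ vanishes on all of $\Sigma_0$, including the neck. Hence
\[
\bx_0\times\CF(\Sigma_1,\ba_1,\bb_1,z_1)\subset\CF(\Sigma,\ba,\bb,w_0)
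\]
is a filtered subcomplex. By Theorem~\ref{thm:binding}, $[\bx_1]=q_{-1}$. Let $m$ be a cycle in $\CFK(K_1,0)$ representing $q_0$. The first horizontal differential $\HFK(J,s)\to\HFK(J,s+1)$ then takes $[\bx]$ to $[\bx_0\times m]$. This differential vanishes on $\im\pi_h$, so it suffices to show that $[\bx_0\times m]\neq0$.

Filter $\CFK(J)$ by $a_0$. A disk missing $w_0$ and $w_1$ lowers $a_0$ by its multiplicity in the neck, so the homology of the associated graded complex is $\HFK(K_0)\otimes\HFK(K_1)$. This has the same dimension as $\HFK(J)$, and the spectral sequence degenerates. The cycle $\bx_0\times m$ is homogeneous for $a_0$, and its class $[\bx_0]\otimes q_0$ is nonzero by Theorem~\ref{thm:binding}. It is therefore nonzero in $\HFK(J)$.
\end{proof}

\subsection{Drawing the surgery diagram}\label{sub:diagram}

We combine the winding construction of \cite[Section 4]{OS2} with one additional crossing. The additional crossing is the one which appears in the contact $2$-handle map \cite{JZ}.

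Fix a large integer $N$, and put $L=N+\frac74$. Form a surface $\Sigma'$ by attaching to $\Sigma$ a tube
\[
Z=(\mathbb{R}/\Z)\times[-L,L],
\]
with coordinates $(\varphi,t)$, so that $w_0=(\frac12,-L)$ and $w_1=(\frac12,L)$. The two disks removed from $\Sigma$ are small, and meet the spines only at these points. Let $w=(\frac12,0)$.

Choose a smooth odd function $f$ with the following properties:
\[
f'(0)<0,\qquad -\tfrac14=f(\tfrac12)\leq f<0\ \text{ on }(0,1),\qquad f(t)=t-1\ \text{ for }t\geq1.
\]
We define two closed curves $\alpha_*$ and $\lambda$. In $Z$, they are given by $\varphi=0$ and $\varphi=f(t)$. We close up $\alpha_*$ by an arc in $\Sigma$ missing $\ba\cup\Gamma_0\cup\Gamma_1$, and $\lambda$ by an arc missing $\bb\cup\Gamma_0\cup\Gamma_1$. Such arcs exist, and can be chosen independently of $N$, because $\Sigma_i-(\ba_i\cup\Gamma_i)$ and $\Sigma_i-(\bb_i\cup\Gamma_i)$ are disks containing $z_i$.

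A circle $\mu=\{t=\text{const}\}$ is a meridian of $J$. The diagram
\[
(\Sigma',\ \ba\cup\alpha_*,\ \bb\cup\mu,\ w_0,\ w_1)
\]
has the same knot complex as $(\Sigma,\ba,\bb,w_0,w_1)$, under the obvious bijection of generators \cite[Section 6]{OS2}. We identify the two complexes. Replacing $\mu$ by $\lambda$ gives a diagram
\[
\mathcal{D}=(\Sigma',\ \ba\cup\alpha_*,\ \bb\cup\lambda,\ w)
\]
for an integral surgery on $J$, which we call $-Y_g$. The surgery coefficient has absolute value $n=2N+O(1)$, where $O(1)$ denotes a quantity bounded independently of $N$. So $H_1(Y_g)\cong H_1(Q)\oplus\Z/n$, with $\mu$ generating the second summand, and $b_1(Y_g)=2g$.

In $Z$, the curves $\alpha_*$ and $\lambda$ meet at $o=(0,0)$ and at the points
\[
p_j^\pm=(0,\pm(j+1)),\qquad 0\leq j\leq N.
\]
There are two bigons $B^\pm$ with corners $p_0^\pm$ and $o$, and they occupy opposite quadrants at $o$. We choose the direction of the coordinate $\varphi$ so that these quadrants are incoming. Then both outgoing quadrants at $o$ lie in the region of $w$, and $B^\pm$ goes from $p_0^\pm$ to $o$. Set
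\[
\bc=(\bx,o).
\]

\subsection{Admissibility and the contact class}\label{sub:admissibility}

\begin{lemma}\label{lem:admissible}
No nontrivial positive domain with $n_w=0$ starts at $\bc$. In particular, $\mathcal{D}$ is weakly admissible.
\end{lemma}

\begin{proof}
Let $D$ be a positive domain with $n_w=0$ starting at $\bc$. By Lemma~\ref{lem:frozen} at $o$, neither $\alpha_*$ nor $\lambda$ occurs in $\partial D$. So $D$ vanishes on $Z$, and therefore along $\Gamma_0$ and $\Gamma_1$. Lemma~\ref{lem:frozen} now applies at every point of $\bx$, and gives $\partial D=0$.
\end{proof}

\begin{lemma}\label{lem:contact}
There is a contact structure $\xi_g$ on $Y_g$ whose twisted contact class is represented by $\bc$. It is supported by a fibered knot of genus at most $g+4$.
\end{lemma}

\begin{proof}
Let $Z_0\subset Z$ be the annulus $|t|\leq\frac12$. Let $\lambda_0$ agree with $\lambda$ in $Z_0$ and outside $Z$, and have constant $\varphi$ on each component of $Z-Z_0$. This is possible since $f(\pm L)\equiv f(\pm\frac12)$ modulo $1$.

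Surgering $\Sigma'-Z_0$ along $\bb$ gives an annulus with core $\nu$. In this annulus, $\lambda$ is isotopic rel endpoints to the image $\lambda_1$ of $\lambda_0$ under some power of the Dehn twist about $\nu$. Thus $\lambda_1$ is obtained from $\lambda$ by isotopies and handleslides over $\bb$, all supported outside $Z_0$.

In the diagram with $\lambda_1$ in place of $\lambda$, the generator $\bc$ has the spine
\[
\Gamma=\Gamma_0\cup\Gamma_1\cup\{\varphi=\tfrac12\}\cup\{t=0\}.
\]
By Lemma~\ref{lem:spine}, it is the contact generator of an open book on $Y_g$. Let $\xi_g$ be the supported contact structure. The page is the boundary connected sum of $S_0$ and $S_1$ with one more $1$-handle. It has first Betti number $2g+5$ and at most four boundary components. After at most three positive stabilizations, the binding is connected and has genus at most $g+4$.

It remains to follow $\bc$ through the moves from $\lambda$ to $\lambda_1$. The proof of Lemma~\ref{lem:admissible} applies to every intermediate diagram. Break the moves into steps, each replacing the current curves $\bb\cup\lambda$ by curves $\bb'\cup\lambda'$ which meet their counterparts twice and are in standard position at the points of $\bc$. The equivalence for one step counts triangles whose second input is the top generator.

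Let $D$ be a positive triangle with $n_w=0$ starting at $\bc$. By Lemma~\ref{lem:triangle}, it agrees with the small triangle near $o$. The rest of $D$ therefore has no boundary on $\alpha_*$, $\lambda$ or $\lambda'$. The outer regions at each point of $\bx$ can be reached from $w$ along $\Gamma$, crossing only these curves, so $D$ vanishes there. By Lemma~\ref{lem:triangle} again, $D$ is the union of the small triangles. The same argument for periodic domains shows that the triple is weakly admissible. Each step thus takes $\bc$ to a unit multiple of the corresponding generator.
\end{proof}

\subsection{Computing $\ell(Y_g,\xi_g)$}\label{sub:computing}

Let $C$ be the summand of $\CF(\mathcal{D})$ in the $\mathrm{Spin}^c$ class of $\bc$.

\begin{lemma}\label{lem:generators}
For $N$ large, $C=X\oplus V\oplus H$ as a vector space, where
\begin{itemize}
\item $X$ is spanned by the $(\bu,o)$ with $a(\bu)=s$,
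\item $V$ is spanned by the $(\bu,p_j^-)$ with $a(\bu)=s-j$, and
\item $H$ is spanned by the $(\bu,p_j^+)$ with $a(\bu)=s+j$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $N>|a(\bu)-s|$ for all $\bu$. If $a(\bu)=s-j$ with $j\geq0$, there is a domain on $\Sigma$ from $\bx$ to $\bu$ with $n_{w_0}=j$ and $n_{w_1}=0$. It extends over $Z$ to a domain from $(\bx,p_0^-)$ to $(\bu,p_j^-)$. The case $a(\bu)=s+j$ is symmetric. Using $B^\pm$, we see that all of the listed generators lie in $C$.

Conversely, suppose that $(\bu,p)$ lies in $C$, with $p\in Z$. Projecting to $H_1(Y_g)/\langle\mu\rangle=H_1(Q)$ shows that $\bu$ is in the class of $\bx$. Moving $p$ by one turn of the spiral changes the $\mathrm{Spin}^c$ structure by $\mu$, which has order $2N+O(1)$. The point $p$ is within $N+O(1)$ turns of a point listed for $\bu$, so it must be one of those listed.

Any other generator $\mathbf{e}$ has no point in $Z$, and the set of these does not depend on $N$. The difference between $\mathbf{e}$ and $(\bx,p_N^-)$ is represented by a $1$-cycle which enters $Z$ only as far as $p_N^-$. The linking number of this cycle with $J$ does not depend on $N$. The difference between $\mathbf{e}$ and $\bc$ therefore has component $\pm N+O(1)$ in $\Z/n$, which is nonzero for $N$ large.
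\end{proof}

Let $D$ be a domain with $n_w=0$, starting at $\bu$ and ending at $\bv$. For $0\leq j\leq N$, let $m_j^\pm$ be its multiplicity along the circle $t=\pm(j+1)$. Thus $m_0^\pm=0$. Let $m_{-1}^\pm$ be its multiplicity in $B^\pm$, and $m^\pm_{N+1}$ its multiplicity in the outgoing quadrant at $p_N^\pm$ which faces the end of $Z$. At $p_j^\pm$, both incoming quadrants have multiplicity $m_j^\pm$, and the outgoing ones have multiplicities $m^\pm_{j-1}$ and $m^\pm_{j+1}$. So \eqref{eq:corner} becomes
\begin{align}
m_{-1}^-+m_{-1}^+&=[o\in\bv]-[o\in\bu],\label{eq:center}\\
m^\pm_{j-1}-2m^\pm_j+m^\pm_{j+1}&=[p^\pm_j\in\bu]-[p^\pm_j\in\bv].\label{eq:spiral}
\end{align}

We use the cylindrical setting of \cite{Li}, with almost complex structures which agree away from $Z$. Curves whose domains miss $Z$ are then the same in all of our diagrams.

\begin{lemma}\label{lem:differential}
The subspace $X$ is a subcomplex equal to $\CFK(J,s)$, and $C/X=V\oplus H$ as complexes. The operators $A_\gamma$ respect this structure. The component of the differential from $V\oplus H$ to $X$ takes $(\bu,p_0^\pm)$ to $(\bu,o)$, and takes $(\bu,p_j^\pm)$ to zero for $j>0$.
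\end{lemma}

\begin{proof}
Let $D$ be a positive domain with $n_w=0$ between generators of $C$. If $D$ starts in $X$, then by Lemma~\ref{lem:frozen} it ends in $X$ and misses $Z$. By symmetry, it remains to consider $D$ starting at $(\bu,p_j^-)$. Write $r_+=\max(r,0)$.

Suppose that $D$ does not end in $X$. Then $m^\pm_{-1}=0$ by \eqref{eq:center}. If $D$ ended at $(\bv,p_i^+)$, then \eqref{eq:spiral} would give $m^+_{i+1}=-1$. So $D$ ends at some $(\bv,p_i^-)$, and
\[
m_k^+=0,\qquad m_k^-=(k-j)_+-(k-i)_+\qquad(k\geq0).
\]
Hence $i\geq j$, and $D$ misses $Z$ if $i=j$.

Suppose that $D$ ends in $X$. Then $m^-_{-1}+m^+_{-1}=1$, and
\[
m_k^+=-k\,m_{-1}^+,\qquad m_k^-=(k-j)_+-k\,m_{-1}^-\qquad(k\geq0).
\]
Positivity forces $m^+_{-1}=0$, $m^-_{-1}=1$ and $j=0$. So $D$ is the disjoint union of $B^-$ and a domain missing $Z$. If $D$ contributes to the differential, the latter domain has index zero and a holomorphic representative, so it is trivial.
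\end{proof}

The proof also shows that $V$ is filtered by $j$, with graded pieces $\CFK(J,s-j)$. The component $V\to X$ of the differential is the projection to the piece $j=0$. The same holds for $H$, with graded pieces $\CFK(J,s+j)$.

\begin{lemma}\label{lem:comparison}
There are isomorphisms $G_v\colon H_*(V)\to H_*(\mathcal{V})$ and $G_h\colon H_*(H)\to H_*(\mathcal{H})$ which identify these projections with $\pi_v$ and $\pi_h$. The composite $H_*(V)\to H_*(\mathcal{V})\to\HF(-Q)$ commutes with $A_\gamma$ for every cycle $\gamma\subset\Sigma$.
\end{lemma}

\begin{proof}
Let $\mu$ be the circle $t=-N-\frac32$, and let $\bb'$ be a small translate of $\bb$ in standard position at the points of $\bx$. Consider the triple
\[
(\Sigma',\ \ba\cup\alpha_*,\ \bb\cup\lambda,\ \bb'\cup\mu,\ w).
\]
By \eqref{eq:center}, a positive periodic domain with $n_w=0$ has no boundary on $\alpha_*$ or $\lambda$. It is thus a periodic domain on $\Sigma$ with $n_{w_1}=0$, and hence with $n_{w_0}=0$. It vanishes by Lemma~\ref{lem:triangle}, so the triple is weakly admissible.

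The points $w$ and $w_1$ lie on the same side of $\mu$ in $Z$. Counting triangles against the top generator therefore gives a chain map
\[
G\colon C\to\CF(\Sigma,\ba,\bb',w_1).
\]
Counting them with weight $\gamma(D)$ gives a homotopy between $GA_\gamma$ and $A_\gamma G$.

Equations \eqref{eq:center} and \eqref{eq:spiral} hold for these triangles, with the terms involving $\bv$ omitted. By \eqref{eq:center}, no positive triangle starts in $X$. So $G$ and the homotopies descend to $C/X$, and we may restrict them to the summand $V$.

Let $D$ be a positive triangle from $(\bu,p_j^-)$ to $\bv$. Then $m_k^+=0$ and $m_k^-=(k-j)_+$ for all $k$. These are the multiplicities of the triangle $T_j\subset Z$ with corners $p_j^-$, $\lambda\cap\mu$ and $\alpha_*\cap\mu$ which lifts to an embedded triangle in the universal cover of $Z$. The difference $D-T_j$ is thus a triangle from $\bu$ to $\bv$ for $(\Sigma,\ba,\bb,\bb')$, with $n_{w_1}=0$. Consequently,
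\[
a(\bu)-a(\bv)=n_{w_0}(D)\geq0.
\]
If equality holds, $D$ is the disjoint union of $T_j$ and a domain missing $Z$, and $T_j$ has a unique holomorphic representative.

Identify the knot complexes for $\bb$ and $\bb'$ by the triangle map of the small isotopy. We have shown that $G$ restricts to a filtered map $V\to\mathcal{V}$ which induces this identification on each graded piece. It is therefore a quasi-isomorphism compatible with the projections, and we let $G_v$ be the induced map. The map $G_h$ is obtained in the same way from the circle $t=N+\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
Take $(Y_g,\xi_g)$ as in Lemma~\ref{lem:contact}. By Lemmas~\ref{lem:differential} and~\ref{lem:comparison}, the connecting homomorphism
\[
H_*(C/X)=H_*(V)\oplus H_*(H)\longrightarrow H_*(X)=\HFK(J,s)
\]
is $\pi_vG_v+\pi_hG_h$. It is onto by Lemma~\ref{lem:knot}(1). The cycle $\bc\in X$ is therefore a boundary in $C$, and $c(\xi_g)=0$. In particular, $\ell(Y_g,\xi_g)\leq b_1(Y_g)=2g$.

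Now let $y\in M(\xi_g)$ satisfy $\delta y=1$. We must show that $\Lambda^{2g}\cdot y\neq0$. The action preserves $\mathrm{Spin}^c$ summands, so by \eqref{eq:models} we may assume that $y\in H_*(C/\F\bc)$. Let $(y_V,y_H)$ be its image in $H_*(V)\oplus H_*(H)$. Since $y$ is represented by a chain with boundary $\bc$,
\[
\pi_vG_v(y_V)+\pi_hG_h(y_H)=[\bx].
\]
By Lemma~\ref{lem:knot}(3), the class $\pi_vG_v(y_V)$ is not in $\im\pi_h$. By Lemma~\ref{lem:knot}(2), the image of $y$ under
\[
H_*(C/\F\bc)\to H_*(C/X)\to H_*(V)\to\HF(-Q)
\]
is not annihilated by $A_{\gamma_1}\cdots A_{\gamma_{2g}}$, where the cycles $\gamma_i\subset\Sigma$ form a basis of $H_1(Q)$. Each of these three maps commutes with the $A_{\gamma_i}$. Hence $A_{\gamma_1}\cdots A_{\gamma_{2g}}\,y\neq0$.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

We now prove Theorem~\ref{thm:vanishing}. The argument rests on the well-known principle that the action of a curve factors through surgery on that curve. We apply it to curves on a Seifert surface, where each surgery lowers the genus. For other uses of cobordism maps to relate knot filtrations to genus, see Hedden and Raoux \cite{HR}.

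\begin{proposition}\label{prop:products}
Let $K$ be a knot in a closed oriented $3$-manifold $Y$, with a Seifert surface $S$ of genus $h$, and let $\cF_j\subset\CF(Y)$ be the associated filtration. Let $\gamma_1,\dots,\gamma_n\subset S$ be disjoint simple closed curves whose union has connected complement. If $i<j<n-h$, then $A_{\gamma_1}\cdots A_{\gamma_n}$ acts as zero on $H_*(\cF_j/\cF_i)$.
\end{proposition}

\begin{proof}
Push the curves off $S$, and let $Y'$ be the result of surgery on them with the surface framing. In $Y'$, the surface $S$ compresses to a homologous Seifert surface of genus $h-n$. By the adjunction inequality \cite[Theorem 5.1]{OS2}, $\HFK(Y',K)$ vanishes in Alexander gradings below $n-h$. So the subquotient $\cF_j/\cF_i$ of $\CF(Y')$ is acyclic. It suffices to show that $A_{\gamma_1}\cdots A_{\gamma_n}$ factors through $\CF(Y')$, up to filtered homotopy.

Choose a doubly-pointed triple $(\Sigma,\ba,\bb,\be,w,z)$ adapted to the surgery. For $k\leq n$, the curves $\beta_k$ and $\eta_k$ are the meridian and the framed longitude of $\gamma_k$. For $k>n$, the curve $\eta_k$ is a small translate of $\beta_k$. Let $\bb'$ be a further small translate of $\bb$. We write $f$ for triangle maps and $\Theta$ for top generators, and set
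\[
F=f_{\alpha\beta\eta}(\,\cdot\otimes\Theta_{\beta\eta}),\qquad
F'=f_{\alpha\eta\beta'}(\,\cdot\otimes\Theta_{\eta\beta'}).
\]
These are the maps of $2$-handles attached in the complement of $S$. By \cite[Section 8]{OS2}, each triangle which they count lowers the Alexander grading by exactly $n_z$. The same is true of $f_{\alpha\beta\beta'}$.

Associativity \cite[Section 8]{OS1} gives a homotopy
\begin{equation}\label{eq:associativity}
F'F\;\simeq\; f_{\alpha\beta\beta'}\big(\,\cdot\otimes f_{\beta\eta\beta'}(\Theta_{\beta\eta}\otimes\Theta_{\eta\beta'})\big).
\end{equation}
The drop in Alexander grading minus $n_z$ is additive under splicing of polygons. So \eqref{eq:associativity} remains valid if the homotopy counts only the quadrilaterals for which this number is zero, and then the homotopy is filtered.

The triple $(\Sigma,\bb,\be,\bb')$ is a connected sum of genus one triples along the region containing $w$ and $z$. In the $k$th summand with $k\leq n$, the curve $\eta_k$ cuts one of the two bigons between $\beta_k$ and $\beta'_k$ in half. The only triangle which counts is the half whose output is the lower point of $\beta_k\cap\beta_k'$. In the other summands the output is the upper point.

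Represent $\gamma_k$ on $\Sigma$ by a parallel copy of $\eta_k$. It crosses exactly one bigon between $\beta_k$ and $\beta_k'$, so $A_{\gamma_k}$ takes the upper point of this pair to the lower one. Therefore
\[
f_{\beta\eta\beta'}(\Theta_{\beta\eta}\otimes\Theta_{\eta\beta'})=A_{\gamma_1}\cdots A_{\gamma_n}\Theta_{\beta\beta'}.
\]

Finally, count the triangles for $(\ba,\bb,\bb')$, weighted by the intersection of $\gamma_k$ with their $\bb'$-boundary. For every generator $\theta$ of $\CF(\bb,\bb')$, this gives a filtered homotopy
\[
f_{\alpha\beta\beta'}(\,\cdot\otimes A_{\gamma_k}\theta)\;\simeq\; A_{\gamma_k}\,f_{\alpha\beta\beta'}(\,\cdot\otimes\theta).
\]
Applying this $n$ times to \eqref{eq:associativity}, we find that
\[
F'F\;\simeq\; A_{\gamma_1}\cdots A_{\gamma_n}\circ f_{\alpha\beta\beta'}(\,\cdot\otimes\Theta_{\beta\beta'})
\]
by a filtered homotopy. The last map is the filtered equivalence induced by the isotopy from $\bb$ to $\bb'$, and the proposition follows.
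\end{proof}

A page need not contain enough disjoint curves to generate $H_1(Y)$. We remedy this by adding trefoil summands.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $K$ have page $S$ of genus $g$. We may assume that $k=b(K)$ is finite. Let $K'$ be the connected sum of $K$ with $g$ right-handed trefoils. It is obtained from $K$ by positive stabilizations, so it supports $(Y,\xi)$. Its page is a boundary connected sum $S\,\natural\,S'$ of genus $2g$.

Let $\cF$ denote the filtration for $K'$. By the filtered K\"unneth theorem \cite[Theorem 7.1]{OS2}, the generator of $H_*(\cF_{-2g})$ is the tensor product of the bottom generators of the summands. It therefore dies in $\cF_{k-2g}$. Choose
\[
y\in H_*(\cF_{k-2g}/\cF_{-2g})
\]
whose image under the connecting homomorphism is this generator.

Take symplectic bases $u_i,v_i$ of $H_1(S;\Z)$ and $u_i',v_i'$ of $H_1(S';\Z)$. The $2g$ classes
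\[
u_i+u_i',\qquad v_i-v_i'\qquad(1\leq i\leq g)
\]
form a basis of a Lagrangian direct summand of $H_1(S\,\natural\,S';\Z)$, so they extend to a symplectic basis. The mapping class group surjects onto the integral symplectic group. These classes are thus represented by disjoint simple closed curves $\gamma_1,\dots,\gamma_{2g}$ with connected complement. The curves generate $H_1(Y)$, because $H_1(S)\to H_1(Y)$ is onto and $H_1(S')\to H_1(Y)$ is zero.

Apply Proposition~\ref{prop:products} in $-Y$, with $h=2g$ and $n=k+1$. It shows that every product of $k+1$ distinct operators $A_{\gamma_i}$ annihilates $y$. Such products span $\Lambda^{k+1}$. By \eqref{eq:models}, the image of $y$ in $M(\xi)$ has $\delta y=1$ and $\Lambda^{k+1}\cdot y=0$. Hence $\ell(Y,\xi)\leq k$.
\end{proof}

\end{document}
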